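\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\ay}{\mathrm{a}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tim}{\operatorname{Im}}
\newcommand{\tre}{\operatorname{Re}}
\newcommand{\oGamma}{\overline{\Gamma}}
\newcommand{\bs}{\backslash}
\newcommand{\bn}{\mathbf{0}}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrY}{\mathcal{Y}}
\newcommand{\vecq}{\boldsymbol{q}}
\newcommand{\vecv}{\boldsymbol{v}}
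\newcommand{\vecz}{\boldsymbol{z}}
\newcommand{\vecalf}{\boldsymbol{\alpha}}
\newcommand{\vecbeta}{\boldsymbol{\beta}}
\newcommand{\veceta}{\boldsymbol{\eta}}
\newcommand{\vecxi}{\boldsymbol{\xi}}
\newcommand{\matr}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\bigr)}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\title[A short proof of effective equidistribution]{A short proof of effective equidistribution for unipotent orbits in quotients of $\SL(2,\R)\ltimes(\R^2)^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a congruence quotient of $\SL(2,\R)\ltimes(\R^2)^k$. Str\"ombergsson, S\"odergren and Vishe proved effective equidistribution in $X$ for expanding translates of unipotent orbits and for long pieces of individual orbits. We give a short proof of both theorems, in slightly stronger form. Its only deep input is Weil's bound for Kloosterman sums; neither the delta symbol nor spectral theory is used.
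\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ratner's theorems \cite{Ratner1,Ratner2} describe the limiting distribution of unipotent orbits in homogeneous spaces, but they give no rate of convergence. Polynomial rates are now known in a number of non-horospherical cases; see for example \cite{LMW,LMWY,Lin}. For the groups $\SL(2,\R)\ltimes(\R^2)^k$, Fourier analysis leads to good explicit exponents. The case $k=1$ was treated by Str\"ombergsson \cite{SASL} (see also Browning and Vinogradov \cite{BV}), and special orbits for $k\geq2$ by Str\"ombergsson and Vishe \cite{SV}. General orbits, for every $k$, were recently treated by Str\"ombergsson, S\"odergren and Vishe \cite{SSV}. The aim of this paper is to give a simpler proof of the two main theorems of \cite{SSV}.

\vspace{5pt}

We keep the notation of that paper. Let $\GG'=\SL(2,\R)$, let $(\R^2)^k$ be the space of real $k\times2$ matrices, and let $\GG=\GG'\ltimes(\R^2)^k$, with product
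\begin{align*}
(M,\vecv)(M',\vecv')=(MM',\vecv M'+\vecv').
\end{align*}
We identify $M\in\GG'$ with $(M,\bn)$. Fix $k,N\in\Z^+$, write $\Gamma(N)$ for the principal congruence subgroup of level $N$, and put
\begin{align*}
\Gamma=\Gamma(N)\ltimes(\Z^2)^k,\qquad X=\Gamma\bs\GG,\qquad
\uu_x=\matr1x01,\qquad \ay_y=\matr{\sqrt y}00{1/\sqrt y}.
\end{align*}
The invariant probability measure on $X$ is called $\mu$. Vectors are rows. For a vector or a matrix, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_\Z$ is the distance to the nearest integer point.

Height in the cusp is measured by $\scrY(M,\vecv)=\max\{\tim\gamma M(i):\gamma\in\SL(2,\Z)\}$. The spaces $\CC^n_a(X)$ and $\CC_a^n(\R)$ consist of the $\CC^n$ functions with finite norm
\begin{align*}
\|f\|_{\CC^n_a}=\sum_{D}\sup_{p\in X}\scrY(p)^a|Df(p)|,\qquad
\|h\|_{\CC^n_a}=\sum_{j=0}^n\sup_{x\in\R}\,(1+|x|)^a|h^{(j)}(x)|,
\end{align*}
respectively. Here $D$ runs over the monomials of degree at most $n$ in a fixed basis of left invariant vector fields on $\GG$. With $\tau$ the divisor function, the majorant of \cite{SSV} is
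\begin{align}\label{deltadef}
\delta_m(y;\vecxi)=\sum_{\vecq\in\Z^k\setminus\{\bn\}}\sum_{d=1}^\infty\frac{\tau(d)}{\|\vecq\|^md^{3/2}}
\biggl(1+\frac{\|d\vecq\vecxi\|_\Z}{d\sqrt y}\biggr)^{-1}\qquad(m>k).
\end{align}
The first theorem concerns expanding translates.

\begin{thm}\label{THM1}
Let $m>k$ be an integer, and set $n=2m+5$ and $\alpha=\frac m2+6$. For all $f\in\CC^n_\alpha(X)$, $h\in\CC^5_{14}(\R)$, $M\in\GG'$, $\vecxi\in(\R^2)^k$ and $y>0$,
\begin{align*}
\biggl|\int_\R f\bigl(\Gamma(1_2,\vecxi)M\uu_x\ay_y\bigr)h(x)\,dx-\int_Xf\,d\mu\int_\R h\,dx\biggr|
\ll\|f\|_{\CC^n_\alpha}\|h\|_{\CC^5_{14}}\|M\|^{12}\,\delta_m(y;\vecxi).
\end{align*}
The implied constant depends on $k$, $N$ and $m$ only.
\end{thm}

This contains \cite[Theorem 1.2]{SSV}, which has $m\geq\max(321,k+1)$, $n=3m+3k+5$, $\alpha=\frac12(m+321)$, and the factor $\|h\|_{\CC^5_{43}}\|M\|^{13}$. The majorant tends to zero with $y$ exactly when $\vecq\vecxi\notin\Z^2$ for all $\vecq\in\Z^k\setminus\{\bn\}$. This is the condition for equidistribution in the ineffective results of \cite{Shah,DMS}. For the decay of $\delta_m$ under Diophantine conditions we refer to \cite[Sec.\ 3]{SSV}.

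\vspace{5pt}

The second theorem concerns individual orbits. For $g=(1_2,\vecxi)M$, $\vecq\in\Z^k$ and $T>0$, let
\begin{align}\label{Sdef}
S_{g,\vecq}(T)=\min\bigl\{\max(T|z_1|,|z_2|)\::\:(z_1,z_2)\in(\Z^2+\vecq\vecxi)M\bigr\},
\end{align}
where the origin is omitted if $\vecq=\bn$. Also let $\scrL(x)=x\log(2+x^{-1})$.

\begin{thm}\label{THM2}
Let $N=1$ and let $m,n,\alpha$ be as in Theorem \ref{THM1}. For all $f\in\CC^n_\alpha(X)$, all $h\in\CC^5(\R)$ supported in $[-1,1]$, and all $g\in\GG$ and $T>0$,
\begin{align*}
&\biggl|\frac1T\int_\R f(\Gamma g\uu_t)\,h\Bigl(\frac tT\Bigr)\,dt-\int_Xf\,d\mu\int_\R h\,dt\biggr|
\\
&\quad\ll\|f\|_{\CC^n_\alpha}\|h\|_{\CC^5_0}\Biggl\{\scrL\bigl(S_{g,\bn}(T)^{-\frac12}\bigr)
+\sum_{\vecq\in\Z^k\setminus\{\bn\}}\sum_{d=1}^\infty\frac{\tau(d)}{\|\vecq\|^md^{3/2}}\,
\scrL\biggl(\frac1{1+d^{-1}S_{g,d\vecq}(T)}\biggr)\Biggr\}.
\end{align*}
The implied constant depends on $k$ and $m$ only.
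\end{thm}

This contains \cite[Theorem 1.5]{SSV}, where the logarithm in the first term is cubed.

\vspace{5pt}

We now compare the two proofs. From \cite{SSV} we take the overall plan: expand in the torus variable, reduce to a linear exponential sum over $\SL(2,\Z)$, and estimate that sum by a circle method, Poisson summation and Weil's bound. No result of \cite{SSV} is assumed. The proof is simpler for four reasons.

(1) \emph{The delta symbol of \cite{DFI,HB,MV} is not needed.} It provides weights on the Farey arcs which do not depend on the numerator. For the equation $\det A=1$, Weil's bound is uniform in the second argument of the Kloosterman sum, so the weight at $p/q$ may depend smoothly on $\overline p/q$ at no cost. An ordinary partition of unity on the upper half-plane therefore suffices. Its weights have compact support, and then a crude bound for the oscillatory integral is enough.

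(2) \emph{Spectral theory is not needed.} In \cite{SSV} the leading term comes from the effective horocycle theorem of \cite{iha} and the Kim--Sarnak bound \cite{KS}. Here it comes from the same formula, \eqref{keyformula} below, as all the other terms.

(3) \emph{All Fourier modes are treated alike.} We localize in $\GG'$ before expanding in the torus variable. This removes the division into A- and B-orbits and the decay estimates from \cite{SV}. Every weight function then has compact support and is visibly smooth.

(4) \emph{A general orbit is cut up in a M\"obius coordinate.} In this coordinate the pieces used in \cite{SSV} become unit intervals. The resulting sum is estimated by one trigonometric integral.

The method in (1) is a smooth form of Kloosterman's \cite{Kloosterman}. It is related to Nelson's representation of the constant function as an incomplete Eisenstein series \cite{Nelson}, from which the delta symbol can be derived; see Leung and Young \cite{LY}. Extracting a main term as in (2) is standard in the circle method \cite{HB}. For the present exponential sum, Shparlinski and Xiao \cite{SX} isolate the same terms using the delta symbol. The idea of cutting a horocycle into pieces adapted to the cusp appears earlier in \cite{SU,SASL}.

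\vspace{5pt}

Sections \ref{NOTsec} and \ref{MAJsec} contain preliminaries. The exponential sum is estimated in Section \ref{EXPsec}. Theorem \ref{THM1} is proved in Section \ref{TRANSsec}, and Theorem \ref{THM2} is deduced from it in Section \ref{GENsec}.

\section{Some notation}\label{NOTsec}

Implied constants may depend on $k$, $N$ and $m$. We write $e(x)=e^{2\pi ix}$ and $\langle t\rangle=\sqrt{1+t^2}$. For matrices of equal size, $A\cdot B=\sum a_{ij}b_{ij}$. We identify $\smatr{a_1}{a_2}{a_3}{a_4}$ with $(a_1,a_2,a_3,a_4)\in\R^4$. Functions on $X$ are regarded as functions on $\GG$. We fix a smooth function $\omega\geq0$, supported in $[-1,1]$, with $\sum_{j\in\Z}\omega(x-j)=1$.

Put $\oGamma'=\SL(2,\Z)$, $\Gamma'=\Gamma(N)$, and $[R]=R\Gamma'$ for $R\in\oGamma'$. On the part of $\GG'$ where the top left entry is positive we use the coordinates
\begin{align*}
[a,s,c]=\matr asc{(1+sc)/a},
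\end{align*}
and we normalize Haar measure to be $a^{-1}\,da\,ds\,dc$ there. Let $\nu$ be the volume of $\Gamma'\bs\GG'$, and set
\begin{align*}
\Omega=\bigl\{[a,s,c]\::\:\tfrac12\leq a\leq2,\ |s|\leq1,\ |c|\leq1\bigr\}.
\end{align*}
For a function supported in $\Omega$, the norm $\|\cdot\|_{\CC^5}$ may be computed either in these coordinates or with left invariant derivatives. The two choices are equivalent, by compactness.

Finally, fix a fundamental domain $\scrF$ for $\oGamma'\bs\GG'$ lying over the standard one in the upper half-plane $\HH$. Each $L\in\scrF$ satisfies
\begin{align}\label{Fshape}
L\in\uu_{x_0}\ay_H\SO(2)\qquad\text{with }\ |x_0|\leq\tfrac12,\quad H=\scrY(L)\geq\tfrac12\sqrt3.
\end{align}
In particular the top row of $L$ has length $\asymp H^{1/2}$, and the bottom row has length $H^{-1/2}$.

\section{Basic properties of the majorant}\label{MAJsec}

For $y>0$ and $\vecalf$ in $\R^2$ or $\R^4$, set
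\begin{align*}
\Delta(y;\vecalf)=\sum_{d=1}^\infty\frac{\tau(d)}{d^{3/2}}\biggl(1+\frac{\|d\vecalf\|_\Z}{d\sqrt y}\biggr)^{-1},
\qquad
\Delta_0(y)=\sum_{d=1}^\infty\frac{\tau(d)}{d^{3/2}}\min(1,d\sqrt y).
\end{align*}
Thus $\delta_m(y;\vecxi)=\sum_{\vecq\neq\bn}\|\vecq\|^{-m}\Delta(y;\vecq\vecxi)$. The function $\scrL$ is increasing, and $\scrL(Cx)\leq C\scrL(x)$ for $C\geq1$.

\begin{lem}\label{MAJlem}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\Delta(y;\vecalf)\leq\Delta(Cy;\vecalf)\leq\sqrt C\,\Delta(y;\vecalf)$ for $C\geq1$.
\item[(b)] $\Delta_0(y)\leq2\Delta(y;\vecalf)$. Hence also $\Delta_0(y)\leq2\delta_m(y;\vecxi)$.
\item[(c)] $\Delta(y;\vecalf+\vecbeta)\leq N^{3/2}\Delta(y;\vecalf)$ if $N\vecbeta$ is an integer vector.
\item[(d)] $\Delta_0(y)\leq\sum_{d\geq1}\tau(d)d^{-3/2}\min(1,d\sqrt y)^{3/4}\ll\scrL(y^{1/4})$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) hold term by term, the latter because $\|d\vecalf\|_\Z\leq1$. For (c), compare term $d$ on the left with term $Nd$ on the right, using $\tau(d)\leq\tau(Nd)$ and $\|Nd\vecalf\|_\Z\leq N\|d(\vecalf+\vecbeta)\|_\Z$. Part (d) is trivial for $y\geq1$. For $y<1$, split the sum at $d=y^{-1/2}$ and apply partial summation with $\sum_{d\leq x}\tau(d)\ll x\log2x$.
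\end{proof}

\section{An exponential sum over $\SL(2,\Z)$}\label{EXPsec}

We will use Weil's bound \cite[Cor.\ 11.12]{IK} in the following form: for all $q\in\Z^+$ and $l\in\Z$,
\begin{align}\label{Weil}
|S(1,l;q)|\leq\tau(q)\sqrt q,\qquad\text{where }\ S(1,l;q)=\starsum_{p\bmod q}e\Bigl(\frac{p+l\overline p}q\Bigr).
\end{align}
The star restricts the sum to $\gcd(p,q)=1$, and $p\overline p\equiv1\bmod q$.

Given $w\in\CC^5(\R^4)$ supported in $[-1,1]^4$, $y>0$ and $R\in\oGamma'$, put
\begin{align*}
E_R(\vecalf)=y\sum_{\gamma\in[R]}w(\sqrt y\,\gamma)\,e(\vecalf\cdot\gamma),\qquad
J_y(w)=\int_\R\biggl(\int_{\R^4}w(A)\,e\bigl(t(\det A-y)\bigr)\,dA\biggr)dt.
\end{align*}
The integral over $t$ converges by Lemma \ref{INTlem} below.

\begin{prop}\label{EXPprop}
There is a number $c_R$, depending only on $R$ and $N$, such that for all such $w$, all $0<y\leq\frac12$ and all $\vecalf\in\R^4$,
\begin{align*}
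E_R(\vecalf)\ll\|w\|_{\CC^5}\,\Delta(y;\vecalf)
\qquad\text{and}\qquad
E_R(\bn)=c_RJ_y(w)+O\bigl(\|w\|_{\CC^5}\,\Delta_0(y)\bigr).
\end{align*}
\end{prop}

The first estimate is essentially \cite[Prop.\ 5.1]{SSV}. We prove both estimates together, after two lemmas.

\subsection{A smooth Farey dissection}

Fix $\vartheta\in\CC^\infty(\R)$ which vanishes on $(-\infty,\frac12]$ and is positive elsewhere. With $\Gamma_\infty=\{\pm\uu_j:j\in\Z\}$, define
\begin{align*}
\chi(z)=\vartheta(\tim z)\Big/\sum_{\gamma\in\Gamma_\infty\bs\oGamma'}\vartheta(\tim\gamma z)\qquad(z\in\HH).
\end{align*}
The denominator is a locally finite sum, and it is positive because every orbit reaches height $\frac12\sqrt3$. So $\chi$ is smooth and $1$-periodic, and $\sum_{\gamma\in\Gamma_\infty\bs\oGamma'}\chi(\gamma z)=1$. We have $\chi(z)=0$ for $\tim z\leq\frac12$. Also $\chi(z)=1$ for $\tim z\geq2$, since $\tim\gamma z\leq1/\tim z$ when $\gamma\notin\Gamma_\infty$.

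\begin{lem}\label{FAREYlem}
\textup{(a)} If $0<y\leq\frac12$ and $F$ is continuous and $1$-periodic, then
\begin{align*}
\int_0^1F(x)\,dx=y\sum_{q=1}^\infty\int_\R\ \starsum_{p\bmod q}\chi\Bigl(\zeta_{q,t}-\frac{\overline p}q\Bigr)F\Bigl(\frac pq+yt\Bigr)\,dt,
\qquad\zeta_{q,t}:=\frac{-1}{q^2y(t+i)}.
\end{align*}
\textup{(b)} Uniformly in $l\in\Z$ and $\zeta\in\HH$,
\begin{align*}
K_q(l,\zeta):=\starsum_{p\bmod q}\chi\Bigl(\zeta-\frac{\overline p}q\Bigr)\,e\Bigl(-\frac{p+l\overline p}q\Bigr)\ll\tau(q)\sqrt q.
\end{align*}
Moreover $K_q(l,\zeta)=0$ if $\tim\zeta\leq\frac12$, and $K_q(l,\zeta)=S(1,l;q)$ if $\tim\zeta\geq2$.
\end{lem}

\begin{proof}
(a) Insert $1=\sum_\gamma\chi(\gamma(x+iy))$ in the integral. The trivial coset contributes nothing, as $y\leq\frac12$. The other cosets correspond to the reduced fractions $p/q$, through the bottom row $(q,-p)$, and then
\begin{align*}
\gamma z\equiv-\frac{\overline p}q-\frac1{q^2(z-p/q)}\pmod1.
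\end{align*}
Collecting the $p$ in each class modulo $q$ unfolds the integral to $\R$. Now put $x=p/q+yt$.

(b) The last two claims follow from the values of $\chi$ noted above. Those values and periodicity also show that $\chi$ and $\partial_x^2\chi$ are bounded on $\HH$. Hence $\chi(x+iY)=\sum_j\chi_j(Y)e(jx)$ with $\chi_j(Y)\ll\langle j\rangle^{-2}$, uniformly in $Y$. Since
\begin{align*}
K_q(l,\zeta)=\sum_{j\in\Z}\chi_j(\tim\zeta)\,e(j\tre\zeta)\,S(1,l+j;q),
\end{align*}
the bound follows from \eqref{Weil}.
\end{proof}

\subsection{The oscillatory integral}

For the rest of this section we assume, as we may, that $\|w\|_{\CC^5}\leq1$.

\begin{lem}\label{INTlem}
For all $t\in\R$ and $B\in\R^4$,
\begin{align*}
I(t,B):=\int_{\R^4}w(A)\,e(t\det A+B\cdot A)\,dA\ll\frac{\langle t\rangle^3}{(\langle t\rangle+\|B\|)^5}.
\end{align*}
\end{lem}

\begin{proof}
The phase is an affine function of the top row $(a_1,a_2)$, with gradient $\vecz=(b_1+ta_4,b_2-ta_3)$. Integrating by parts in that row gives
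\begin{align}\label{Ibound}
I(t,B)\ll\int_{[-1,1]^2}(1+\|\vecz\|)^{-5}\,da_3\,da_4\ll\langle t\rangle^{-2}.
\end{align}
This suffices if $\|B\|\leq4\langle t\rangle$. Otherwise, by the symmetry between the two rows, we may assume $\|(b_1,b_2)\|\geq\|B\|/\sqrt2$. Then $\|\vecz\|\geq\|B\|/\sqrt2-\sqrt2|t|\gg\|B\|$, so the integral in \eqref{Ibound} is $\ll\|B\|^{-5}$.
\end{proof}

\subsection{Proof of Proposition \ref*{EXPprop}}

Let $E(\vecalf)$ be defined like $E_R(\vecalf)$, but with $\gamma$ running over all of $\oGamma'$. Then $E(\vecalf)=y\int_0^1F(x)\,dx$, where
\begin{align*}
F(x)=\sum_{A\in\Z^4}w(\sqrt yA)\,e\bigl(\vecalf\cdot A+x(\det A-1)\bigr).
\end{align*}
For $\gcd(p,q)=1$ and $V\in\Z^4$ we have
\begin{align*}
\sum_{A\bmod q}e\Bigl(\frac{p\det A+V\cdot A}q\Bigr)=q^2e\Bigl(-\frac{\overline p\det V}q\Bigr),
\end{align*}
because the sums over $a_4$ and $a_3$ force $a_1\equiv-\overline pv_4$ and $a_2\equiv\overline pv_3$. Poisson summation in the residue classes modulo $q$ therefore gives
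\begin{align*}
F\Bigl(\frac pq+yt\Bigr)=\frac{e(-yt)}{q^2y^2}\sum_{V\in\Z^4}e\Bigl(-\frac{p+\overline p\det V}q\Bigr)\,I\Bigl(t,\frac{q\vecalf-V}{q\sqrt y}\Bigr).
\end{align*}
The sum converges absolutely, by Lemma \ref{INTlem}. From Lemma \ref{FAREYlem}(a) we now get the exact formula
\begin{align}\label{keyformula}
E(\vecalf)=\sum_{q=1}^\infty\sum_{V\in\Z^4}\frac1{q^2}\int_\R K_q(\det V,\zeta_{q,t})\,I\Bigl(t,\frac{q\vecalf-V}{q\sqrt y}\Bigr)\,e(-yt)\,dt.
\end{align}

Write $r=q\sqrt y$ and $\sigma=\|q\vecalf-V\|$. As $\tim\zeta_{q,t}=(r\langle t\rangle)^{-2}$, the integrand vanishes unless $\langle t\rangle\leq2/r$. In particular only $r\leq2$ occurs. By Lemmas \ref{FAREYlem}(b) and \ref{INTlem}, the term $(q,V)$ is
\begin{align}\label{termbound}
\ll\frac{\tau(q)}{q^{3/2}}\int_{\langle t\rangle\leq2/r}\frac{\langle t\rangle^3\,dt}{(\langle t\rangle+\sigma/r)^5}
\ll\frac{\tau(q)}{q^{3/2}}\min\Bigl(\frac1{1+\sigma/r},\frac r{\sigma^5}\Bigr).
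\end{align}
Here we bounded the integrand by $(\langle t\rangle+\sigma/r)^{-2}$ and by $8r^2\sigma^{-5}$, respectively.

By the second bound in \eqref{termbound}, the terms with $\sigma\geq\frac1{2N}$ contribute $O(\Delta_0(y))$ in total. For each $q$ at most one $V$ remains, and it has $\sigma=\|q\vecalf\|_\Z$. So the first bound and Lemma \ref{MAJlem}(b) give
\begin{align}\label{E1}
E(\vecalf)\ll\Delta(y;\vecalf).
\end{align}

Next suppose that $N\vecalf\in\Z^4$. Then $\sigma<\frac1{2N}$ means $V=q\vecalf$. In these terms we replace $K_q(\det V,\zeta_{q,t})$ by $S(1,\det V;q)$. This changes the integrand only where $\langle t\rangle\geq\frac1{2r}$. Since $I(t,\bn)\ll\langle t\rangle^{-2}$, it changes the term by $O(\tau(q)q^{-3/2}\min(1,r))$. Hence
\begin{align}\label{E2}
E(\vecalf)=J_y(w)\sum_{\substack{q\geq1\\ q\vecalf\in\Z^4}}\frac{S(1,\det(q\vecalf);q)}{q^2}+O(\Delta_0(y))\qquad(N\vecalf\in\Z^4).
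\end{align}
The series converges absolutely and does not involve $w$ or $y$.

Finally, by orthogonality of characters,
\begin{align*}
E_R(\vecalf)=N^{-4}\sum_{\vecbeta\in(N^{-1}\Z/\Z)^4}e(-\vecbeta\cdot R)\,E(\vecalf+\vecbeta).
\end{align*}
The first estimate of the proposition now follows from \eqref{E1} and Lemma \ref{MAJlem}(c), and the second from \eqref{E2}.\hfill$\square$

\section{Expanding translates}\label{TRANSsec}

\subsection{Test functions supported in $\Omega$}

\begin{prop}\label{LOCprop}
Let $\phi\in\CC^5(\GG')$ be supported in $\Omega$, and let $h\in\CC^5(\R)$ be supported in $[-1,1]$. For $R\in\oGamma'$, $L,M\in\GG'$, $0<y\leq1$ and $\vecalf\in\R^4$, put
\begin{align*}
\Sigma(\vecalf)=\sum_{\gamma\in[R]}e(\vecalf\cdot\gamma)\int_\R\phi(L^{-1}\gamma M\uu_x\ay_y)\,h(x)\,dx.
\end{align*}
Then, with $\Lambda=\|\phi\|_{\CC^5}\|h\|_{\CC^5_0}\|L\|^{12}\|M\|^{12}$,
\begin{align*}
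\Sigma(\vecalf)\ll\Lambda\,\Delta(y;\vecalf)
\qquad\text{and}\qquad
\Sigma(\bn)=\frac1\nu\int_{\GG'}\phi\int_\R h+O\bigl(\Lambda\,\Delta_0(y)\bigr).
\end{align*}
\end{prop}

\begin{proof}
Fix a smooth $\omega_0$, supported in $[-2,2]$ and equal to $1$ on $[0,1]$. For $A=\smatr abcd\in\R^4$ define
\begin{align*}
W(A)=\frac{\omega_0(\det A)}a\int_\R\phi([a,s,c])\,h\Bigl(\frac{ys-b}a\Bigr)\,ds
\end{align*}
if $a>0$, and $W(A)=0$ otherwise. On the support of $W$ we have $\frac12\leq a\leq2$, $|c|\leq1$, $|b|\leq3$ and $|d|\leq10$. Hence $W$ is supported in $\|A\|\leq11$, and $\|W\|_{\CC^5}\ll\|\phi\|_{\CC^5}\|h\|_{\CC^5_0}$.

If $P\in\GG'$ and $\sqrt yP=\smatr abcd$, then $P\uu_x\ay_y=\smatr a{(ax+b)/y}c{(cx+d)/y}$. Substituting $s=(ax+b)/y$ shows that
\begin{align}\label{Wid}
\int_\R\phi(P\uu_x\ay_y)\,h(x)\,dx=y\,W(\sqrt yP).
\end{align}
To compute $J_y(W)$, use $a,b,c$ and $D=\det A$ as coordinates, so that $dA=a^{-1}\,da\,db\,dc\,dD$. Integrating first over $b$, and then applying Fourier inversion to $\omega_0$, we find
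\begin{align}\label{JW}
J_y(W)=\omega_0(y)\int_{\GG'}\phi\int_\R h=\int_{\GG'}\phi\int_\R h.
\end{align}

Now put $\rho=11\|L\|\|M\|$, $y'=y/\rho^2$ and $w(A)=W(\rho L^{-1}AM)$. Inversion preserves the norm on $\GG'$, so $w$ is supported in the unit ball, and $\|w\|_{\CC^5}\ll\rho^{10}\|W\|_{\CC^5}$. By \eqref{Wid} we have $\Sigma(\vecalf)=\rho^2E_R(\vecalf)$, where $E_R$ is formed with $w$ and $y'$. A linear change of variables gives $\rho^2J_{y'}(w)=J_y(W)$. Since $y'\leq\min(y,\frac12)$, Proposition \ref{EXPprop} and \eqref{JW} prove both estimates, with $c_R$ in place of $1/\nu$.

To identify $c_R$, take $L=1_2$ and choose $\phi$ and $h$ with integral $1$. The function $\Phi(P)=\sum_{\gamma\in[R]}\phi(\gamma P)$ on $\Gamma'\bs\GG'$ is bounded and has integral $1$. By what we have proved and Lemma \ref{MAJlem}(d),
\begin{align*}
\int_\R\Phi(M\uu_x\ay_y)\,h(x)\,dx\to c_R\qquad(y\to0)
\end{align*}
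for each $M$. Integrating over $M\in\Gamma'\bs\GG'$ gives $1=c_R\nu$, by bounded convergence.
\end{proof}

\subsection{Proof of Theorem \ref*{THM1}}

For $y>1$ the theorem is trivial, since then $\delta_m(y;\vecxi)\gg1$. So let $y\leq1$. It is enough to treat $h$ supported in $[-1,1]$. Indeed, one can then apply this case to $\omega(x)h(x+j)$ and $M\uu_j$ and add over $j\in\Z$, noting that
\begin{align*}
\|\omega\,h(\cdot+j)\|_{\CC^5_0}\,\|M\uu_j\|^{12}\ll\langle j\rangle^{-2}\,\|h\|_{\CC^5_{14}}\|M\|^{12}.
\end{align*}
We normalize so that $\|f\|_{\CC^n_\alpha}=\|h\|_{\CC^5_0}=1$.

Fix $\psi\in\CC^\infty(\GG')$, supported in $\Omega$, with integral $1$. Let $R$ run over representatives of $\oGamma'/\Gamma'$. For $L\in\scrF$ and $\veceta\in(\Z^2)^k$ define
\begin{align*}
\phi_{R,L,\veceta}(Q)=\psi(Q)\int_{(\R^2/\Z^2)^k}f\bigl(R^{-1}(1_2,\vecv)LQ\bigr)\,e(-\veceta\cdot\vecv)\,d\vecv\qquad(Q\in\GG').
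\end{align*}
Write $\veceta_1,\veceta_2\in\Z^k$ for the transposed columns of $\veceta$. We claim that
\begin{align}\label{phibound}
\|\phi_{R,L,\veceta}\|_{\CC^5}\,\|L\|^{12}\ll(1+\|\veceta_1\|)^{-m}(1+\|\veceta_2\|)^{-m}.
\end{align}
Put $H=\scrY(L)$; then $\scrY(LQ)\asymp H$ for $Q\in\Omega$. A left invariant derivative in $Q$ falls either on $\psi$ or directly on $f$. Moreover
\begin{align*}
(1_2,\vecv+\vecv')LQ=(1_2,\vecv)LQ\,(1_2,\vecv'LQ).
\end{align*}
So differentiation in an entry of the $j$th column of $\vecv$ acts as a left invariant vector field, whose size is the length of the $j$th row of $LQ$. By \eqref{Fshape}, this length is $\ll H^{1/2}$ for $j=1$ and $\ll1$ for $j=2$. For each $j$ with $\veceta_j\neq\bn$, integrate by parts $m$ times in the entry of the $j$th column at which $\veceta_j$ is largest in absolute value. At most $2m+5$ derivatives of $f$ occur, and we obtain
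\begin{align*}
\|\phi_{R,L,\veceta}\|_{\CC^5}\ll H^{\frac m2-\alpha}(1+\|\veceta_1\|)^{-m}(1+\|\veceta_2\|)^{-m}.
\end{align*}
Since $\|L\|^{12}\ll H^6$, this proves \eqref{phibound}. The same estimate shows that the Fourier series in $\vecv$ converges absolutely.

For every $P\in\GG'$, unfolding gives $\int_\scrF\sum_{\gamma\in\oGamma'}\psi(L^{-1}\gamma P)\,dL=1$. For $\gamma\in[R]$ we have $R^{-1}\gamma\in\Gamma$, and so $f((1_2,\vecxi)P)=f(R^{-1}(1_2,\vecxi\gamma^{-1})\gamma P)$. Combining these two facts with the Fourier expansion, we get
\begin{align}\label{decomp}
f\bigl((1_2,\vecxi)P\bigr)=\sum_R\int_\scrF\ \sum_{\veceta\in(\Z^2)^k}\sum_{\gamma\in[R]}
e\bigl(\veceta\cdot(\vecxi\gamma^{-1})\bigr)\,\phi_{R,L,\veceta}(L^{-1}\gamma P)\,dL.
\end{align}
By \eqref{phibound}, the right-hand side stays bounded, uniformly in $P$, when absolute values are inserted. We may therefore set $P=M\uu_x\ay_y$, integrate against $h(x)\,dx$, and apply Proposition \ref{LOCprop} for each $R$, $L$ and $\veceta$.

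Up to order and signs, the entries of $\gamma^{-1}$ are those of $\gamma$. Hence $\veceta\cdot(\vecxi\gamma^{-1})=\vecalf\cdot\gamma$, where the entries of $\vecalf$ are, up to order and signs, those of $\veceta_1\vecxi$ and $\veceta_2\vecxi$. In particular $\Delta(y;\vecalf)\leq\Delta(y;\veceta_j\vecxi)$ for $j=1,2$. For $\veceta\neq\bn$ we use an index $j$ with $\veceta_j\neq\bn$, and call this column $\vecq$ and the other one $\vecq'$. As $\scrF$ has finite volume and $m>k$, \eqref{phibound} shows that the terms with $\veceta\neq\bn$ contribute
\begin{align*}
\ll\|M\|^{12}\sum_{\vecq\neq\bn}\frac{\Delta(y;\vecq\vecxi)}{\|\vecq\|^m}\sum_{\vecq'\in\Z^k}(1+\|\vecq'\|)^{-m}\ll\|M\|^{12}\,\delta_m(y;\vecxi).
\end{align*}

The terms with $\veceta=\bn$ contribute an error $O(\|M\|^{12}\Delta_0(y))$, which is acceptable by Lemma \ref{MAJlem}(b), together with $\int_\R h\,dx$ times
\begin{align*}
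\int_{\GG'}\psi(Q)\biggl(\frac1\nu\sum_R\int_\scrF\int_{(\R^2/\Z^2)^k}f\bigl(R^{-1}(1_2,\vecv)LQ\bigr)\,d\vecv\,dL\biggr)dQ.
\end{align*}
The points $R^{-1}(1_2,\vecv)L$ run over a fundamental domain for $\Gamma\bs\GG$, on which $d\mu=\nu^{-1}\,d\vecv\,dL$. By right invariance of $\mu$, the expression in brackets is $\int_Xf\,d\mu$ for every $Q$. Since $\int\psi=1$, the theorem follows.\hfill$\square$

\section{General orbits}\label{GENsec}

Let $N=1$, and let $f,h,g,T$ be as in Theorem \ref{THM2}, with $\|f\|_{\CC^n_\alpha}=\|h\|_{\CC^5_0}=1$. The statement depends on $g$ only through $\Gamma g$. So we may assume that $g\ay_T=(1_2,\vecxi)L$ with $L\in\scrF$. Take $x_0$ and $H$ from \eqref{Fshape}, and put
\begin{align*}
y=H/T,\qquad r_\ell=\langle\ell/H\rangle\quad(\ell\in\Z).
\end{align*}
Since $\uu_{Ts}=\ay_T\uu_s\ay_{1/T}$, the quantity to be estimated is
\begin{align*}
\scrE=\int_\R\Bigl(f\bigl((1_2,\vecxi)L\uu_s\ay_{1/T}\bigr)-\int_Xf\,d\mu\Bigr)h(s)\,ds.
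\end{align*}
The next two results correspond to \cite[Prop.\ 7.1 and Lemma 7.2]{SSV}.

\subsection{Splitting the orbit}

\begin{prop}\label{SPLITprop}
We have $\displaystyle\scrE\ll\sum_{\ell\in\Z}\frac{\delta_m(yr_\ell^2;\vecxi\uu_\ell)}{Hr_\ell^2}$.
\end{prop}

\begin{proof}
If $H\leq6$, then $\|L\|\ll1$ and $1/T\asymp y$. In this case Theorem \ref{THM1} and Lemma \ref{MAJlem}(a) bound $\scrE$ by the term $\ell=0$.

Now let $H>6$, and let $(c,d)$ be the bottom row of $L$, so that $c^2+d^2=1/H$. Matrices act on the real line by M\"obius maps. Write $\scrE=\sum_\ell\scrE_\ell$, where $\scrE_\ell$ has the weight $h(s)\,\omega(L(s)-\ell)$ in place of $h(s)$. Fix an $\ell$ for which this weight is non-zero at some point $s_0$, and set
\begin{align*}
\theta=L(s_0)-\ell,\qquad\lambda=(cs_0+d)^2,\qquad\kappa=c(cs_0+d).
\end{align*}
Then $|s_0|\leq1$, $|\theta|\leq1$, $0<\lambda\leq1$ and $|\kappa|\leq\sqrt2/H\leq\frac14$. Direct multiplication gives
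\begin{align*}
M:=\uu_{-\ell}L\uu_{s_0}\ay_\lambda=\pm\,\uu_\theta\matr10\kappa1,
\end{align*}
so $\|M\|\ll1$. Under the substitution $s=s_0+\lambda x$ we have
\begin{align*}
\Gamma(1_2,\vecxi)L\uu_s\ay_{1/T}=\Gamma(1_2,\vecxi\uu_\ell)M\uu_x\ay_{1/(\lambda T)}.
\end{align*}
Also $L(s)-\ell=M(x)$, so the weight becomes
\begin{align*}
h(s_0+\lambda x)\,\omega\Bigl(\theta+\frac x{1+\kappa x}\Bigr).
\end{align*}
On its support $|x/(1+\kappa x)|\leq2$, which forces $|x|\leq4$ and $1+\kappa x\geq\frac23$. Hence its $\CC^5_{14}$-norm is $\ll1$, and Theorem \ref{THM1} gives $\scrE_\ell\ll\lambda\,\delta_m(1/(\lambda T);\vecxi\uu_\ell)$.

It remains to find the size of $\lambda$. Taking norms in $\binom{s_0}1=(cs_0+d)L^{-1}\binom{\ell+\theta}1$ and using \eqref{Fshape}, we get
\begin{align*}
1+s_0^2=\lambda\bigl(H+(\ell+\theta-x_0)^2/H\bigr).
\end{align*}
Thus $\lambda\asymp1/(Hr_\ell^2)$ and $1/(\lambda T)\asymp yr_\ell^2$. Lemma \ref{MAJlem}(a) completes the proof.
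\end{proof}

\subsection{Summing over the pieces}

\begin{lem}\label{SUMlem}
Uniformly for $H\geq\frac12$, $\beta>0$ and $w_1,w_2\in[-\frac12,\frac12]$,
\begin{align*}
\sum_{\ell\in\Z}\frac1{Hr_\ell\bigl(r_\ell+\beta\|(w_1,\ell w_1+w_2)\|_\Z\bigr)}
\ll\scrL\biggl(\frac1{1+\beta(H|w_1|+|w_2|)}\biggr)+(1+\beta)^{-3/4}.
\end{align*}
\end{lem}

\begin{proof}
For real $A$ and $B$, the substitution $x=\tan\varphi$ followed by a shift of $\varphi$ gives
\begin{align}\label{trig}
\int_\R\frac{dx}{\langle x\rangle(\langle x\rangle+|Ax+B|)}
=\int_0^\pi\frac{d\varphi}{1+\sqrt{A^2+B^2}\,\sin\varphi}\ll\scrL\Bigl(\frac1{1+|A|+|B|}\Bigr).
\end{align}
Put $b=Hw_1$. If $|Hx-\ell|\leq\frac12$, then $\langle x\rangle\asymp r_\ell$ and $\|bx+w_2\|_\Z\leq2\|(w_1,\ell w_1+w_2)\|_\Z$. So the sum in the lemma is
\begin{align*}
\ll\int_\R\frac{dx}{\langle x\rangle(\langle x\rangle+\beta\|bx+w_2\|_\Z)}.
\end{align*}
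Where $|bx|\leq\frac14$ we have $\|bx+w_2\|_\Z\geq\frac13|bx+w_2|$. By \eqref{trig}, this range gives the first term of the bound.

The remaining range is a union of intervals $j+\frac14\leq\pm bx\leq j+\frac54$, with $j=0,1,2,\ldots$. On each of these, $\langle x\rangle$ varies by a factor of at most $5$, and $\|bx+w_2\|_\Z$ is uniformly distributed in $[0,\frac12]$. Using \eqref{trig} again, and $\scrL(x)\ll x^{3/4}$ for $x\leq1$, we see that this range contributes
\begin{equation*}
\ll\int_0^{1/2}\int_\R\frac{dx\,du}{\langle x\rangle(\langle x\rangle+\beta u)}
\ll\int_0^{1/2}\frac{du}{(1+\beta u)^{3/4}}\ll(1+\beta)^{-3/4}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref*{THM2}}

Insert \eqref{deltadef} in Proposition \ref{SPLITprop}. For given $\vecq$ and $d$, let $\beta=1/(d\sqrt y)$, and choose $(w_1,w_2)\in[-\frac12,\frac12]^2$ congruent to $d\vecq\vecxi$ modulo $\Z^2$. The sum over $\ell$ is then the one in Lemma \ref{SUMlem}. Adding the terms $(1+\beta)^{-3/4}$ by Lemma \ref{MAJlem}(d), we obtain
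\begin{align}\label{final}
\scrE\ll\scrL(y^{1/4})+\sum_{\vecq\neq\bn}\sum_{d=1}^\infty\frac{\tau(d)}{\|\vecq\|^md^{3/2}}\,
\scrL\biggl(\frac1{1+\beta(H|w_1|+|w_2|)}\biggr).
\end{align}
In \eqref{Sdef} we have $\max(T|z_1|,|z_2|)\leq\sqrt T\,\|(z_1,z_2)\ay_T\|$. Hence, by \eqref{Fshape},
\begin{align*}
S_{g,\bn}(T)&\leq\sqrt T\,\|(0,1)L\|=y^{-1/2},
\\
S_{g,d\vecq}(T)&\leq\sqrt T\,\|(w_1,w_2)L\|\ll d\beta\,(H|w_1|+|w_2|).
\end{align*}
Using these two bounds in \eqref{final} proves the theorem.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BV} T. Browning and I. Vinogradov, \emph{Effective Ratner theorem for $\SL(2,\R)\ltimes\R^2$ and gaps in $\sqrt n$ modulo $1$}, J. Lond. Math. Soc. \textbf{94} (2016), 61--84.

\bibitem{DMS} C. P. Dettmann, J. Marklof and A. Str\"ombergsson, \emph{Universal hitting time statistics for integrable flows}, J. Stat. Phys. \textbf{166} (2017), 714--749.

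\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.

\bibitem{HB} D. R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. \textbf{481} (1996), 149--206.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{Kloosterman} H. D. Kloosterman, \emph{On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$}, Acta Math. \textbf{49} (1926), 407--464.

\bibitem{LY} W. H. Leung and M. P. Young, \emph{The shifted convolution problem for Fourier coefficients of Siegel modular forms of degree $2$}, arXiv:2511.19303.

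\bibitem{Lin} Z. Lin, \emph{Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups}, arXiv:2511.15696.

\bibitem{LMW} E. Lindenstrauss, A. Mohammadi and Z. Wang, \emph{Effective equidistribution for some one parameter unipotent flows}, Ann. of Math. \textbf{204} (2026); arXiv:2211.11099.

\bibitem{LMWY} E. Lindenstrauss, A. Mohammadi, Z. Wang and L. Yang, \emph{Effective equidistribution in rank $2$ homogeneous spaces and values of quadratic forms}, arXiv:2503.21064.

\bibitem{MV} O. Marmon and P. Vishe, \emph{On the Hasse principle for quartic hypersurfaces}, Duke Math. J. \textbf{168} (2019), 2727--2799.

\bibitem{Nelson} P. D. Nelson, \emph{Evaluating modular forms on Shimura curves}, Math. Comp. \textbf{84} (2015), 2471--2503.

\bibitem{Ratner1} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. \textbf{134} (1991), 545--607.

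\bibitem{Ratner2} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem{SU} P. Sarnak and A. Ubis, \emph{The horocycle flow at prime times}, J. Math. Pures Appl. \textbf{103} (2015), 575--618.

\bibitem{Shah} N. A. Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{106} (1996), 105--125.

\bibitem{SX} I. E. Shparlinski and Y. Xiao, \emph{Arithmetic structure of $L_2$-norms of $\SL_2(\Z)$ matrices}, arXiv:2609.21460.

\bibitem{iha} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. \textbf{7} (2013), 291--328.

\bibitem{SASL} A. Str\"ombergsson, \emph{An effective Ratner equidistribution result for $\SL(2,\R)\ltimes\R^2$}, Duke Math. J. \textbf{164} (2015), 843--902.

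\bibitem{SSV} A. Str\"ombergsson, A. S\"odergren and P. Vishe, \emph{Effective equidistribution of unipotent orbits in homogeneous spaces of $\SL(2,\R)\ltimes(\R^2)^k$}, arXiv:2604.08753.

\bibitem{SV} A. Str\"ombergsson and P. Vishe, \emph{An effective equidistribution result for $\SL(2,\R)\ltimes(\R^2)^{\oplus k}$ and application to inhomogeneous quadratic forms}, J. Lond. Math. Soc. \textbf{102} (2020), 143--204.

\end{thebibliography}

\end{document}
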